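# Sharp Finite Time Bounds for Linearly Restricted Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares estimation of a $d$-dimensional vector autoregression with $m$ free parameters and horizon $n$, when the spectral radius of the transition matrix is at most $1+c/n$. Known error bounds in this region contain logarithms of $n$ and $d$, and they diverge as the matrix becomes non-normal. We replace their complexity factor by $m\nu+\log(1/\delta)$, where $\delta$ is the failure probability. The index $\nu$ never exceeds $d+1$, and it is bounded for uniformly stable models and for the usual unit root models. At the pure unit root the resulting rate is $m/n$, and we prove a matching minimax lower bound. For normal innovations and $m\ge2$, the largest squared error of least squares over all such matrices and restrictions is shown to have order $d\min(m,d)/n$. Hence the parametric rate holds for every unrestricted system, but it can fail by a factor of $d$ with only two free parameters. A logarithmic loss occurs even for orthogonal matrices.

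## 1. Introduction

Vector autoregression is a standard model for multivariate time series (Lütkepohl, 2005) and for the identification of linear systems. Consider
$$X_{t+1}=A_*X_t+\eta_t\quad(t=0,\dots,n),\qquad X_0=0,\tag{1.1}$$
where $X_t\in\mathbb R^d$. For large $d$, it is common to confine $\beta_*=\mathrm{vec}(A_*^{\mathrm T})$ to a known affine space of dimension $m$. The banded model of Guo et al. (2016) and the network model of Zhu et al. (2017) have this form.

Zheng and Cheng (2021) extended the small-ball analysis of Simchowitz et al. (2018) to such restrictions. For $\rho(A_*)\le1+c/n$, their Theorem 2 states that, with probability at least $1-3\delta$, the least squares estimator satisfies
$$\|\hat\beta-\beta_*\|^2\lesssim\lambda_{\max}(\Gamma_{R,k})\,\frac{m[\log\{d\,\mathrm{cond}(S)/\delta\}+b_{\max}\log n]}{n}.\tag{1.2}$$
Here $A_*=SJS^{-1}$ is a Jordan decomposition, $b_{\max}$ is the size of the largest block, and $\Gamma_{R,k}$ is defined in §2.1. For stable models they reduced the bracket to $\log(m/\delta)$ and conjectured that the factor $\log m$ is superfluous. At $A_*=I_d$ their upper bound on the error is $m\log(dn)/n$, their lower bound is $m^{1/2}/n$, and their simulations point to $m/n$.

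Later work removed the logarithms for stable matrices with summable powers, under stronger conditions on the innovations. See Jedra and Proutiere (2020) for the unrestricted model and Tyagi and Efimov (2023) for convex constraints. Zhou and Tu (2026) obtained instance-optimal bounds for stable systems or many trajectories. For one trajectory near the unit circle, the bounds known to us all contain the logarithm of a Gramian (Simchowitz et al., 2018; Sarkar and Rakhlin, 2019; Tu et al., 2024). This term is unbounded over matrices of a given dimension and spectral radius. No general martingale inequality can remove it (Chen et al., 2026), and Naeem and Pajic (2023) reported that least squares deteriorates for large Jordan blocks.

The natural question is whether the numerator in (1.2) can be replaced by $m+\log(1/\delta)$ throughout the region. We answer it as follows.

- It can be replaced by $m\nu+\log(1/\delta)$, under weaker conditions on the innovations (Theorem 2). The index $\nu$ is at most $d+1$, and it is bounded in the stable and standard unit root cases. The resulting rates at $A_*=\rho I_d$ cannot be improved (Theorem 4).
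- For normal innovations it can also be replaced by $d\{d+\log(1/\delta)\}$, whatever the matrix and the restrictions (Theorem 3).
- The answer in general is negative. The worst-case numerator has exact order $d\min(m,d)$, and a logarithm is needed even for orthogonal matrices (Theorem 5).

We use the method of mixtures (de la Peña et al., 2009; Abbasi-Yadkori et al., 2011). The new ingredient is a mixing distribution that adapts to the random Gram matrix. It is built from a quantitative form of Flanders' (1962) argument on spaces of matrices of bounded rank.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. The spectral radius, smallest singular value and condition number are $\rho(\cdot)$, $\sigma_{\min}(\cdot)$ and $\mathrm{cond}(\cdot)$, and $n'=\lfloor n/2\rfloor$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line. They depend only on $\alpha$ and $c_0$ in Assumptions 1 and 3. All proofs are in the Supplementary Material.

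## 2. Linearly restricted least squares

### 2.1 Problem formulation

Let $\beta_*=R\theta_*+\gamma$, where $\gamma$ and the $d^2\times m$ matrix $R$ are known and $R$ has rank $m$. The estimator $\hat A$ minimizes $\sum_{t=1}^n\|X_{t+1}-AX_t\|^2$ under this restriction, and $\hat\beta=\mathrm{vec}(\hat A^{\mathrm T})$. The error $\hat\Delta=\hat A-A_*$ lies in the $m$-dimensional space $\mathcal V$ of matrices $\Delta$ with $\mathrm{vec}(\Delta^{\mathrm T})$ in the range of $R$. Define
$$\ell(\Delta)=\sum_{t=1}^n\eta_t^{\mathrm T}\Delta X_t,\qquad q(\Delta)=\sum_{t=1}^n\|\Delta X_t\|^2 .$$
Since $\hat\Delta$ maximizes $2\ell-q$ over $\mathcal V$, the prediction error satisfies
$$q(\hat\Delta)=\ell(\hat\Delta)=\sup_{\Delta\in\mathcal V}\ell(\Delta)^2/q(\Delta),\tag{2.1}$$
with $0/0=0$. We also need
$$\Gamma_k=\sum_{s=0}^{k-1}A_*^s(A_*^s)^{\mathrm T},\qquad\Gamma_{R,k}=R\{R^{\mathrm T}(I_d\otimes\Gamma_k)R\}^{-1}R^{\mathrm T}.$$

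**Assumption 1.** Let $\mathcal F_t=\sigma(\eta_0,\dots,\eta_{t-1})$. For some $\alpha>0$, all $t$ and all $v\in\mathbb R^d$,
$$E\{\exp(v^{\mathrm T}\eta_t)\mid\mathcal F_t\}\le\exp(\|v\|^2/2),\qquad E(\eta_t\eta_t^{\mathrm T}\mid\mathcal F_t)\succeq\alpha I_d .$$

The unit scale is no restriction, because $\hat A$ is invariant under rescaling of the innovations. Unlike Assumption 4 of Zheng and Cheng (2021), this condition requires neither independence over time nor a bounded density.

### 2.2 General upper bounds analysis

Let $T_j(\Delta)$ be the block lower triangular Toeplitz matrix that maps $(\eta_0,\dots,\eta_{j-1})$ to $(\Delta X_1,\dots,\Delta X_j)$. Its blocks are $\Delta A_*^s$. Put
$$\psi_j(\Delta)=\log\det\{I+T_j(\Delta)^{\mathrm T}T_j(\Delta)\}.$$
This quantity grows only logarithmically in the large singular values of $T_j(\Delta)$. We ask how far $\Delta$ must be shrunk to make it smaller by a fixed factor $\kappa$.

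**Assumption 2.** Every $\Delta\in\mathcal V$ with $\psi_{n'}(\Delta)\le r$ satisfies $\psi_n(\epsilon\Delta)\le\kappa r$.

**Theorem 1.** *There are constants $\kappa\in(0,1/4]$ and $C$ with the following property. Let $\delta\in(0,1)$ and $0<\epsilon\le\kappa$. Suppose that Assumptions 1 and 2 hold and that*
$$C\{m\log(1/\epsilon)+\log(1/\delta)\}\le r\le n/6 .$$
*Then, with probability at least $1-\delta$, the estimator is unique and, for $k=\lfloor n/(6r)\rfloor$,*
$$q(\hat\Delta)\le r,\qquad\|\hat\Delta\Gamma_k^{1/2}\|_F^2\le\frac{12r}{n},\qquad\|\hat\beta-\beta_*\|^2\le12\lambda_{\max}(\Gamma_{R,k})\frac rn .\tag{2.2}$$

The theorem needs no upper bound on the Gram matrix. From now on $\kappa$ is the constant it provides.

## 3. Bounds in terms of the transition matrix

### 3.1 Representative examples

**Assumption 3.** For a constant $c_0\ge0$, $\rho(A_*)\le1+c_0/n$.

Take any real decomposition $A_*=S_0\,\mathrm{diag}(A_0,A_1)S_0^{-1}$. Let $D$ be the degree of the minimal polynomial of $A_1$, and let $\Gamma_n(A_0)$ be the Gramian of $A_0$. Either block may be absent, in which case its term below is zero. Define
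$$\nu_1=1+D+\log\lambda_{\max}\{\Gamma_n(A_0)\}+\log\mathrm{cond}(S_0),$$
$$\nu_2=b_{\max}\log(2mb_{\max})+\log\mathrm{cond}(S),$$
and let $\nu$ be the smallest of $\nu_2$ and the available values of $\nu_1$.

**Example 1 (Stable models).** If $\lambda_{\max}(\Gamma_n)$ is bounded, take $A_0=A_*$. Then $\nu$ is bounded.

**Example 2 (Pure unit root process).** If $A_*=\rho I_d$, then $D=1$ and $\nu\le2$.

**Example 3 (Cointegrated and seasonal models).** Let $A_0$ collect the stable roots and $A_1$ the unit roots. Suppose that $\lambda_{\max}\{\Gamma_n(A_0)\}$, $\mathrm{cond}(S_0)$, the number of distinct unit roots and the order of integration are bounded. Then $\nu$ is bounded, however many common trends there are.

**Example 4 (General matrices).** Taking $A_1=A_*$ gives $\nu\le d+1$. For a normal matrix, $\nu\le\log(2m)$.

### 3.2 Verification of Assumption 2

**Proposition 1.** *Under Assumption 3, there is a constant $C$ such that, for $1\le r\le n/C$, Assumption 2 holds with each of the following choices:*

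(i) *$\log(1/\epsilon)=C\nu_1$, provided that $D\le n/4$;*

(ii) *$\log(1/\epsilon)=C\{b_{\max}\log(2r)+\log\mathrm{cond}(S)\}$.*

### 3.3 Analysis of upper bounds

**Theorem 2.** *Suppose that Assumptions 1 and 3 hold, and fix $\delta\in(0,1)$. There is a constant $C$ such that, if*
$$r=C\{m\nu+\log(1/\delta)\}$$
*and $n\ge Cr$, then (2.2) holds with probability at least $1-\delta$.*

Whenever (1.2) applies, $m\nu+\log(1/\delta)$ is at most a constant multiple of its numerator.

**Corollary 1.** *Under the conditions of Theorem 2, with probability at least $1-\delta$,*
$$\|\hat\beta-\beta_*\|\lesssim\Big[\frac{\{1-\sigma_{\min}(A_*)\}_+\,r}{n}\Big]^{1/2}+\frac rn .$$

**Corollary 2.** *In the unrestricted model, the conditions of Theorem 2 need only hold with $m$ replaced by $d$, in both $r$ and $\nu_2$. Then, with probability at least $1-\delta$,*
$$\|\hat A-A_*\|_2^2\lesssim r/\{n\lambda_{\min}(\Gamma_k)\},\qquad k=\lfloor n/(6r)\rfloor.$$

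**Remark 1.** Example 1 removes the factor $\log m$, as conjectured in Remark 11 of Zheng and Cheng (2021). Their stability assumption enters their proof only through the bound $\lambda_{\max}(\Gamma_n)\lesssim1$. We take this bound as the hypothesis, since bounds on $\rho(A_*)$ and $\|A_*\|_2$ do not imply it uniformly in $d$; consider twice the nilpotent shift.

**Remark 2.** At $A_*=I_d$, Corollary 1 gives $\|\hat\beta-\beta_*\|\lesssim\{m+\log(1/\delta)\}/n$ for every restriction. Corollary 2 gives $\|\hat A-I_d\|_2\lesssim\{d+\log(1/\delta)\}/n$, which removes the logarithmic factor in Simchowitz et al. (2018).

The next result contains no feature of $A_*$ other than its dimension.

**Theorem 3.** *Let the $\eta_t$ be independent $\mathcal N(0,I_d)$, let Assumption 3 hold, and fix $\delta\in(0,1)$. There is a constant $C$ such that, if*
$$r=Cd\{d+\log(1/\delta)\}$$
*and $n\ge6r$, then with probability at least $1-\delta$, (2.2) holds simultaneously for all linear restrictions satisfied by $A_*$.*

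Since $\lambda_{\max}(\Gamma_{R,k})\le1$, Theorems 2 and 3 give, for normal innovations and fixed $\delta$,
$$\|\hat\beta-\beta_*\|^2\lesssim d\min(m,d)/n\qquad\text{when }n\ge Cd\min(m,d).\tag{3.1}$$
For the unrestricted model this is the parametric rate $d^2/n$, uniformly over all matrices that satisfy Assumption 3.

## 4. Analysis of lower bounds

In this section the $\eta_t$ are independent $\mathcal N(0,I_d)$.

**Theorem 4.** *Let $0\le\rho\le1$, $1\le m\le d-1$ and $n\ge Cm$. Consider the model in which $A$ equals $\rho I_d$ except for the free entries $a_{12},\dots,a_{1,m+1}$, so that $\rho(A)=\rho$ throughout. Then*
$$\inf_{\tilde\beta}\sup_\beta\mathrm{pr}_\beta\Big(\|\tilde\beta-\beta\|\ge c\big[\{(1-\rho)m/n\}^{1/2}+m/n\big]\Big)\ge\frac12,$$
*where the infimum is over all estimators. Least squares attains this rate uniformly over the model.*

Thus the lower bound $m^{1/2}/n$ of Zheng and Cheng (2021) at the unit root rises to $m/n$ for this restriction. The rate $m/n$ is a worst case over restrictions: for the unrestricted model at $I_d$, Corollary 2 gives the smaller Frobenius error $d^{3/2}/n$.

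**Theorem 5.** (i) *Let $m\ge2$, $d\ge C$ and $n\ge Cd\min(m,d)$. There exist $A_*$ with all eigenvalues in $\{0,1\}$ and a restriction with at most $m$ free parameters such that, with probability at least $1/2$,*
$$q(\hat\Delta)\ge cd\min(m,d),\qquad\|\hat\beta-\beta_*\|^2\ge cd\min(m,d)/n .$$

(ii) *Let $m\ge C$ and $n=\lceil m\log^2m\rceil$. There exist an orthogonal $A_*$ with $d\le m^2$ and a restriction with $m$ free parameters such that, with probability at least $1/2$,*
$$q(\hat\Delta)\ge cm\log m,\qquad\|\hat\beta-\beta_*\|\ge cm(\log m)^{1/2}/n .$$

Part (i) shows that (3.1) is sharp, including its sample size requirement up to a constant: when $n$ is a fixed large multiple of $d\min(m,d)$, the error stays bounded away from zero. The construction uses two Jordan blocks at one to imitate repeated explosive roots, for which Phillips and Magdalinos (2013) proved that least squares is inconsistent. Part (ii) shows that the value $\nu\asymp\log m$ for normal matrices is sharp for the prediction error.

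## 5. Discussion

Three questions remain open. First, Theorem 3 is proved only for normal innovations. Under Assumption 1 alone, our matrix-free bound is $md/n$, which is sharp for $2\le m\le d$. Second, for orthogonal matrices our upper and lower bounds on the parameter error differ by a factor $(\log m)^{1/2}$. Third, Theorem 5 concerns least squares, and another estimator might attain the squared error $m/n$ throughout the region.

# Supplementary Material

## S1. Proof of Theorem 1

### S1.1 Preliminaries

Write $T(\Delta)=T_n(\Delta)$ and $\psi=\psi_n$. Let $\eta$ stack $\eta_0,\dots,\eta_{n-1}$, so that $q(\Delta)=\|T(\Delta)\eta\|^2$. For any matrix $T$ put
$$\psi[T]=\log\det(I+T^*T),\qquad N[T]=\mathrm{tr}\{T^*T(I+T^*T)^{-1}\}\le\psi[T],$$
and let $N(\Delta)=N[T(\Delta)]$.

If $f$ is concave and nondecreasing with $f(0)=0$, then $B\mapsto\mathrm{tr}f(B)$ is monotone and subadditive on positive semidefinite matrices (Rotfel'd, 1969). Hence, for $F=\psi_j$ or $F=N$, and $\lambda\ge1$,
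$$\begin{gathered}F(\Delta)\le F(\lambda\Delta)\le\lambda^2F(\Delta),\qquad F(\Delta+\Delta')\le2F(\Delta)+2F(\Delta'),\\ F(\Delta)\le F(\Delta+\Delta')+F(\Delta-\Delta').\end{gathered}\tag{S1}$$
For $L\succ0$ and $B\succeq0$,
$$\log\det(L+B)\le\log\det L+\mathrm{tr}(L^{-1}B).\tag{S2}$$
For $0\preceq Q\preceq I$, linearizing the square with an independent normal vector and using Assumption 1 gives
$$E\exp(\eta^{\mathrm T}Q\eta/4)\le\det(I-Q/2)^{-1/2}\le\exp(\mathrm{tr}\,Q/2).\tag{S3}$$

### S1.2 Three auxiliary lemmas

**Lemma S1.** *Let $\Delta$ be fixed. In (i) and (ii) it may have any number of rows.*

(i) *The ratio $\psi_j(\Delta)/j$ is nondecreasing in $j$.*

(ii) *If $\psi_{n'}(\Delta)\le r$, $1\le r\le n/6$ and $k=\lfloor n/(6r)\rfloor$, then $\|\Delta\Gamma_k^{1/2}\|_F^2\le12r/n$.*

(iii) *Under Assumption 1, $E\exp\{\ell(\Delta)/4-q(\Delta)/8\}\le\exp[-c_1\min\{\psi_{n'}(\Delta),n\}]$ for a constant $c_1>0$.*

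*Proof.* Define
$$P_1=\Delta^{\mathrm T}\Delta,\qquad P_{j+1}=\Delta^{\mathrm T}\Delta+A_*^{\mathrm T}P_j(I+4P_j)^{-1}A_* .$$
The map $P\mapsto P(I+4P)^{-1}$ is operator monotone, so the $P_j$ are nondecreasing. Write $|x|_P^2=x^{\mathrm T}Px$. For $\xi\sim\mathcal N(0,2I)$,
$$E\exp(-|x+\xi|_P^2)=\det(I+4P)^{-1/2}\exp\{-x^{\mathrm T}P(I+4P)^{-1}x\}.$$
Integrating such innovations backwards in time gives
$$\psi_j(2\Delta)=\sum_{i\le j}\log\det(I+4P_i).$$
This proves (i).

For (ii), note that $2kr\le n'$ and $\|T_{2k}(\Delta)\|_F^2\ge k\|\Delta\Gamma_k^{1/2}\|_F^2$. By (i),
$$\log(1+k\|\Delta\Gamma_k^{1/2}\|_F^2)\le\psi_{2k}(\Delta)\le2kr/n'\le1 .$$
Thus $\|\Delta\Gamma_k^{1/2}\|_F^2\le4r/n'\le12r/n$.

For (iii), condition on $\mathcal F_t$ and let $x$ be $\mathcal F_t$-measurable. Put $y=(I+4P)^{-1}x$ and $z=x-y=4Py$. Then
$$|x+\eta_t|_P^2=|y|_P^2+8\|Py\|^2+2(Py)^{\mathrm T}\eta_t+|z+\eta_t|_P^2 .$$
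The Cauchy–Schwarz inequality and Assumption 1 give
$$E\exp(-|x+\eta_t|_P^2)\le\exp\{-x^{\mathrm T}P(I+4P)^{-1}x\}\,\{E\exp(-2|z+\eta_t|_P^2)\}^{1/2}.$$
Let $\eta_t'$ be a conditionally independent copy of $\eta_t$, and set $\zeta=|\eta_t-\eta_t'|_P^2$. The last factor is at most $(Ee^{-\zeta})^{1/4}$. We have $E\zeta\ge2\alpha\,\mathrm{tr}P$ and $E\zeta^2\le C(\mathrm{tr}P)^2$. By the Paley–Zygmund inequality, that factor is therefore at most $\exp\{-c\min(\mathrm{tr}P,1)\}$. Backward induction yields
$$Ee^{-q(\Delta)}\le\exp\Big\{-c\sum_{j\le n}\min(\mathrm{tr}P_j,1)\Big\}.$$
The sum is at least $\psi_{n'}(\Delta)/4$ if $\mathrm{tr}P_{n'}\le1$, and at least $n/2$ otherwise.

Finally, $Ee^{\ell/2-q/8}\le1$ by Assumption 1, so $Ee^{\ell/4-q/8}\le(Ee^{-q/8})^{1/2}$. Apply the last display to $\Delta/\surd8$ and use (S1). ∎

In the next two lemmas, Assumption 2 holds with $\epsilon\le\kappa\le1/4$ and $r\le n/6$, and
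$$s=\kappa r\ge33m\log(1/\epsilon).$$
In particular $m\le s<n$. No constant in these lemmas depends on $\kappa$. We first note that, for $\Delta\in\mathcal V$,
$$N(\Delta)\le16m\quad\Longrightarrow\quad\psi(\Delta)\le2s .\tag{S4}$$
Indeed, if $\psi(\Delta)>2s$, shrink $\Delta$ until $\psi(\Delta)=2s\le r$. Then $\psi(\epsilon\Delta)\le s$. The derivative of $\psi(\lambda\Delta)$ in $\log\lambda$ is $2N(\lambda\Delta)$, so $s\le32m\log(1/\epsilon)$, a contradiction.

**Lemma S2.** *There are linear coordinates on $\mathcal V$, with basis $\Delta_1,\dots,\Delta_m$, and a matrix $L\succeq I$, such that the following hold for $\xi\sim\mathcal N(0,I_m)$ and $W=\sum_jT(\Delta_j)^{\mathrm T}L^{-1}T(\Delta_j)$:*
$$EN(\xi)\le2m,\qquad\int_{\mathcal V}e^{-\psi/2}\le4(2\pi)^{m/2},\qquad\log\det L\le4s,\qquad\log\det(I+W)\le12s .$$

*Proof.* Start with arbitrary coordinates. By Lemma S1(i), $\psi(\Delta)\ge n\log(1+\|\Delta\|_F^2)$, so $\mathcal Z=\int_{\mathcal V}e^{-\psi/2}$ is finite. Give $(\Delta,g)$ the density $\mathcal Z^{-1}\exp\{-\|T(\Delta)g\|^2/2\}$ with respect to the product of Lebesgue measure and the standard normal law.

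Given $\Delta$, the vector $g$ is centred normal with covariance $\{I+T(\Delta)^{\mathrm T}T(\Delta)\}^{-1}$. Given $g$, $\Delta$ has a law $\mathcal N(0,\Sigma_g)$, whose precision form is $\|T(\cdot)g\|^2$. Computing $E\|T(\Delta)g\|^2$ in both ways gives $EN(\Delta)=m$. Thus $E\{N(\Delta)\mid g\}\le2m$ with probability at least $1/2$.

The marginal density of $g$ relative to the standard normal law is $\det(2\pi\Sigma_g)^{1/2}/\mathcal Z$. It is below $1/4$ with probability at most $1/4$. Choose $g$ for which both bounds are favourable, and choose coordinates in which $\Sigma_g=I_m$. This proves the first two claims.

Let $\xi,\xi'$ be independent $\mathcal N(0,I_m)$. Put $\zeta=(\xi+\mathrm i\xi')/\surd2$, $T_{(j)}=T(\Delta_j)$ and $T=\sum_j\zeta_jT_{(j)}$. For $f(\zeta)=\psi[T]$, differentiation gives
$$\sum_j\zeta_j\partial_jf=N[T],\qquad H:=\sum_j\bar\partial_j\partial_jf=\sum_j\mathrm{tr}\{(I+T^*T)^{-1}T_{(j)}^{\mathrm T}(I+TT^*)^{-1}T_{(j)}\}.$$
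Complex Gaussian integration by parts gives $EH=EN[T]$. Define
$$L=I+T(\xi)T(\xi)^{\mathrm T}+T(\xi')T(\xi')^{\mathrm T},\qquad M=I+T(\xi)^{\mathrm T}T(\xi)+T(\xi')^{\mathrm T}T(\xi').$$
Then $L\succeq I+TT^*$ and $M\succeq I+T^*T$, so $N[T]\le N(\xi)+N(\xi')$. Hence some realization has $H+N(\xi)+N(\xi')\le8m$. Fix it. By (S4) and subadditivity, $\log\det L$ and $\log\det M$ are at most $4s$. Also $\mathrm{tr}(M^{-1}W)\le H\le8m$, so (S2) bounds $\log\det(I+W)$ by $12s$. ∎

**Lemma S3.** *Let $\mathcal K=\{u\in\mathcal V:q(u)\le4s,\ \psi(u)\le2s\}$. There are a nonrandom probability measure $\pi$ on $\mathcal V$ and an event of probability at least $1-2e^{-s}$ on which the following holds. For every $\Delta\in\mathcal V$ with $\psi(\Delta)\le s$ and $q(\Delta)\le s$, and every linear functional $\lambda$,*
$$\int_{\Delta+\epsilon\mathcal K}\exp\{\lambda(\Delta'-\Delta)\}\,\pi(d\Delta')\ge\epsilon^me^{-Cs}.$$

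*Proof.* Use the coordinates of Lemma S2, and let $Z_y$ be the matrix of the map $u\mapsto T(u)y$. Then $\|L^{-1/2}Z_y\|_F^2=y^{\mathrm T}Wy$.

*The measure.* Draw $\Delta_0$ from the law $\mu$ with density proportional to $e^{-\psi/2}$, and independently draw $y\sim\mathcal N(0,I_{nd})$. Put
$$L_0=L+T(\Delta_0)T(\Delta_0)^{\mathrm T},\qquad\Lambda=(I_m+Z_y^{\mathrm T}L_0^{-1}Z_y)^{-1}.$$
Let $\pi$ be the resulting mixture of the laws $\mathcal N(\Delta_0,\Lambda)$.

*The event.* Let $\Phi(\Delta_0)=T^{\mathrm T}(I+TT^{\mathrm T})^{-1}T$ with $T=T(\Delta_0)$. Its trace is at most $\psi(\Delta_0)$. By (S3) and Markov's inequality, with probability at least $1-2e^{-s}$,
$$\eta^{\mathrm T}W(I+W)^{-1}\eta\le28s,\qquad\int\exp\{\eta^{\mathrm T}\Phi(\Delta_0)\eta/4-\psi(\Delta_0)/2\}\,\mu(d\Delta_0)\le e^s .\tag{S5}$$
Fix such an $\eta$, and fix $\Delta$ as in the statement.

*Step 1: a good choice of $y$.* The mean of $\exp(-|\eta-y|_W^2/2)$ over $y$ is
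$$\det(I+W)^{-1/2}\exp\{-\eta^{\mathrm T}W(I+W)^{-1}\eta/2\}\ge e^{-20s}.$$
Hence $|\eta-y|_W^2\le42s$ with probability at least $e^{-21s}$. Fix such a $y$.

*Step 2: a good choice of $\Delta_0$.* Consider the set of $\zeta\in\mathcal V$ satisfying
$$\|\zeta\|^2\le8m,\qquad\|L^{-1/2}Z_{\eta-y}\zeta\|^2\le336s,\qquad N(\zeta)\le16m .$$
By Markov's inequality it has standard normal measure at least $1/2$, and so Lebesgue measure at least $(2\pi)^{m/2}/2$. For these $\zeta$, (S1) and (S4) give $\psi(\Delta-\zeta)\le6s$. The points $\Delta_0=\Delta-\zeta$ therefore have $\mu$-measure at least $e^{-3s}/8$. By (S5), those with $\eta^{\mathrm T}\Phi(\Delta_0)\eta>40s$ have measure at most $e^{-6s}$. Discard them, leaving measure at least $e^{-3s}/16$, and fix a remaining $\Delta_0=\Delta-\zeta$.

*Step 3: the centre is close.* Since $Z_y\zeta=T(\Delta)\eta-T(\Delta_0)\eta-Z_{\eta-y}\zeta$,
$$\|L_0^{-1/2}Z_y\zeta\|\le s^{1/2}+(40s)^{1/2}+(336s)^{1/2}.$$
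Thus $\zeta^{\mathrm T}\Lambda^{-1}\zeta\le Cs$.

*Step 4: the spread is small.* By (S2), $\Lambda\preceq I_m$ and $L_0\succeq L$,
$$\log\det(I+Z_\eta\Lambda Z_\eta^{\mathrm T})\le\log\det L_0+\|L_0^{-1/2}Z_\eta\Lambda^{1/2}\|_F^2\le10s+2m+84s .$$
Let $\Lambda'=(\Lambda^{-1}+Z_\eta^{\mathrm T}Z_\eta)^{-1}$. The density $\phi_\Lambda$ of $\mathcal N(0,\Lambda)$ is then at least $e^{-Cs}\phi_{\Lambda'}$ everywhere. For $u\sim\mathcal N(0,\Lambda')$ we have $Eq(u)\le m$. Since $\Lambda'\preceq I_m$, adding an independent normal vector and using the last inequality of (S1) gives $EN(u)\le4m$. By (S4), $u\in\mathcal K$ with probability at least $1/2$. So $\int_{\mathcal K}\phi_\Lambda\ge e^{-Cs}$.

*Conclusion.* The set $\mathcal K$ is symmetric. Pairing $u$ with $-u$, and using $\phi_\Lambda(\epsilon u)\ge\phi_\Lambda(u)$, we obtain
$$\int_{\epsilon\mathcal K}e^{\lambda(u)}\phi_\Lambda(u+\zeta)\,du\ge e^{-\zeta^{\mathrm T}\Lambda^{-1}\zeta/2}\int_{\epsilon\mathcal K}\phi_\Lambda\ge\epsilon^me^{-Cs}.$$
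Now integrate over the good choices of $y$ and $\Delta_0$. ∎

### S1.3 Proof of Theorem 1

Take $C$ in the theorem so large that $s=\kappa r$ is at least $33m\log(1/\epsilon)$ and at least $\log(3/\delta)$. Let $\tilde\pi$ be the image of $\pi$ under $\Delta'\mapsto\Delta'/\epsilon$. By Lemma S1(iii), with probability at least $1-e^{-s}$,
$$\int\exp\{\ell/4-q/8+c_1\min(\psi_{n'},n)\}\,d\tilde\pi\le e^s .\tag{S6}$$
Work on the intersection of this event with that of Lemma S3.

Suppose that some minimizer has $\max\{q(\hat\Delta),\psi_{n'}(\hat\Delta)\}>r$. Shrink it to a matrix $\Delta^\circ$ at which this maximum equals $r$. By (2.1), $\ell(\Delta^\circ)\ge q(\Delta^\circ)$. By Assumption 2, Lemma S3 applies to $\epsilon\Delta^\circ$. For $u\in\mathcal K$,
$$q(\Delta^\circ+u)\le\tfrac32q(\Delta^\circ)+12s,\qquad\psi_{n'}(\Delta^\circ+u)\ge\tfrac12\psi_{n'}(\Delta^\circ)-2s .$$
The exponent in (S6) at $\Delta^\circ+u$ is therefore at least $\ell(u)/4+c_2r-Cs$, where $c_2=\min(1/16,c_1/2)$. Lemma S3 and (S6) give $c_2r\le C's+m\log(1/\epsilon)\le(C'+1)\kappa r$, with $C'$ free of $\kappa$. This is false when $\kappa<c_2/(C'+1)$.

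So every minimizer satisfies $q(\hat\Delta)\le r$ and $\psi_{n'}(\hat\Delta)\le r$. Lemma S1(ii) gives the second bound in (2.2). The third follows because $\|\Delta\|_F^2\le\lambda_{\max}(\Gamma_{R,k})\|\Delta\Gamma_k^{1/2}\|_F^2$ on $\mathcal V$. The minimizers form a bounded affine set, so there is only one. ∎

## S2. Proofs of Proposition 1, Theorem 2 and the corollaries

### S2.1 Two auxiliary lemmas

On the unit circle, integrals and measures $|\cdot|$ refer to normalized arc length. For a matrix power series $f$ with real coefficients, let $\mathsf T_j(f)$ be its $j\times j$ block lower triangular Toeplitz matrix. Thus $T_j(\Delta)=\mathsf T_j(h)$ for $h(z)=\Delta(I-zA_*)^{-1}$.

For $0<\varrho\le1$, the matrix $\mathsf T_j\{h(\varrho\,\cdot)\}$ is conjugate to $\mathsf T_j(h)$ by $\mathrm{diag}(\varrho^t)\otimes I$. Hence, for $j\le n$,
$$\text{their singular values agree within a factor }\varrho^{-n}.\tag{S7}$$

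**Lemma S4.** *Let $f$ be analytic near the closed unit disc, and put $\mathcal I(f)=\int\log\det(I+ff^*)$. Then $\psi[\mathsf T_j(f)]\le j\,\mathcal I(f)$. If $f$ is a polynomial of degree at most $p\le j$, then also $\psi[\mathsf T_j(f)]\ge(j-p)\mathcal I(f)$.*

*Proof.* Let $Y_t=\sum_sf_sg_{t-s}+g_t'$, where $g$ and $g'$ are independent standard normal white noises. The covariance of $Y_t$ given its whole past has log determinant $\mathcal I(f)$ (Wiener and Masani, 1957). So the covariance of $(Y_1,\dots,Y_j)$ given $(Y_t)_{t\le0}$ has log determinant $j\,\mathcal I(f)$. Conditioning further on $(g_t,g_t')_{t\le0}$ reduces it to $I+\mathsf T_j(f)\mathsf T_j(f)^{\mathrm T}$. This proves the upper bound.

In the polynomial case, the last $j-p$ block rows and columns of this matrix form the unconditional covariance of $j-p$ consecutive values of $Y$. Its log determinant is at least $(j-p)\mathcal I(f)$. ∎

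**Lemma S5.** *Let $a$ be a polynomial of degree at most $D$ with no zero on the circle. Let $|B|\le1/2$ and $0<\tau<1$. There is a set $B'$ with $|B'|\le\tau|B|$ such that, for every $j\ge1$ and every trigonometric polynomial $p$ of degree at most $jD$,*
$$\sup_{z\notin B'}\frac{|p(z)|}{|a(z)|^{2j}}\le(C/\tau)^{2jD}\sup_{z\notin B}\frac{|p(z)|}{|a(z)|^{2j}} .$$

*Proof.* We use the inequality of Nazarov (1994). If $p$ is a trigonometric polynomial with at most $l+1$ terms, $I$ is an arc, and $E\subset I$ has positive measure, then
$$\sup_I|p|\le(C|I|/|E|)^l\sup_E|p| .$$
The maximal dyadic arcs more than half covered by $B$ cover $B$ up to a null set. Their parents $I$ have total measure at most $4|B|$, and each satisfies $|I\setminus B|\ge|I|/2$. On each parent,
$$\sup_I|p|\le C^{2jD}\sup_{I\setminus B}|p|\le C^{2jD}\sup_I|a|^{2j}\sup_{z\notin B}|p|/|a|^{2j}.$$
Applied to $a$, Nazarov's inequality shows that $|a|\ge(\tau/C)^D\sup_I|a|$ outside a subset of $I$ of measure at most $\tau|I|/4$. Let $B'$ be the union of these subsets and the null set. ∎

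### S2.2 Proof of Proposition 1

Let $\psi_{n'}(\Delta)\le r$ and $k=\lfloor n/(6r)\rfloor$. Suppose that $\|\Delta\Gamma_n^{1/2}\|_F^2\le K\|\Delta\Gamma_k^{1/2}\|_F^2$. Then Lemma S1(ii) gives
$$\psi_n(\epsilon\Delta)\le\epsilon^2n\|\Delta\Gamma_n^{1/2}\|_F^2\le12\epsilon^2Kr .\tag{S8}$$

*Proof of (ii).* Write $b=b_{\max}$. By (S8), it suffices to show that $K=\mathrm{cond}(S)^2(Cr)^{3b}$ is admissible. This follows if
$$\sum_{t<n}\|\Delta SJ^t\|_F^2\le(Cr)^{3b}\sum_{t<k}\|\Delta SJ^t\|_F^2 .$$
If $k<b$, then $n\le12rb$ and $\|J^t\|_2\le e^{c_0}\sum_{i<b}\binom ti\le(Cr)^b$ for $t<n$, which is enough.

If $k\ge b$, put $l=\lfloor k/b\rfloor$. Each entry $x_t$ of $\Delta SJ^t$ has generating function $x(z)=p(z)/(1-\lambda z)^b$, where $\deg p<b$ and $\lambda$ is an eigenvalue. With $w(z)=(1-\lambda^lz^l)^b$, the product $wx$ is a polynomial of degree less than $k$. The coefficients of $w$ have $\ell^1$ norm at most $C^b$. The first $n$ coefficients of $1/w$ have $\ell^1$ norm at most $e^{c_0}\binom{\lfloor n/l\rfloor+b}{b}\le(Cr)^b$. Writing $x=w^{-1}(wx)$ gives $\sum_{t<n}|x_t|^2\le(Cr)^{2b}\sum_{t<k}|x_t|^2$.

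*Proof of (i).* Normalize $\|S_0\|_2=1$. The singular values of $T_j(\Delta)$ lie between $1$ and $\mathrm{cond}(S_0)$ times those of the corresponding matrix for $\Delta S_0$ and $\mathrm{diag}(A_0,A_1)$. For the latter matrix, $TT^{\mathrm T}$ is the sum of the contributions of the two blocks. By monotonicity and subadditivity, it suffices to treat each block separately with $\kappa/2$ in place of $\kappa$. For $A_0$, use (S8) with $K=\lambda_{\max}\{\Gamma_n(A_0)\}$.

For $A_1$, let $\lambda_1,\dots,\lambda_D$ be the roots of its minimal polynomial. Put
$$l=\lfloor n/(4D)\rfloor,\qquad\varrho=\exp(-c_0/n-1/l),\qquad\bar h(z)=\Delta(I-\varrho zA_1)^{-1},$$
$$a(z)=\prod_i(1-\varrho\lambda_iz),\qquad w(z)=\prod_i\{1-(\varrho\lambda_iz)^l\}.$$
Then $\varrho^{-n}\le C^D$, and $2^{-D}\le|w|\le2^D$ on the closed disc. The functions $a\bar h$ and $w\bar h$ are polynomials of degrees less than $D$ and $n/4$.

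By (S7) and $\|\mathsf T_{n'}(w)\|_2\le2^D$, we have $\psi[\mathsf T_{n'}(2^{-D}\varrho^nw\bar h)]\le r$. The lower bounds in Lemma S4 and on $|w|$ give
$$\mathcal I(g)\le8r/n,\qquad g=4^{-D}\varrho^n\bar h .$$

Expanding in minors,
$$v_\theta:=\det(I+\theta^2gg^*)-1=\sum_{j\ge1}\theta^{2j}p_j/|a|^{2j},$$
where each $p_j\ge0$ is a trigonometric polynomial of degree at most $jD$. Let $x_0=32r/n\le1$. For $x\ge x_0$, Markov's inequality gives $|\{v_1>x\}|\le1/2$. Outside this set every $p_j/|a|^{2j}$ is at most $x$.

Apply Lemma S5 to this set with $\tau=\kappa/80$. If $\theta=e^{-C'D}$ with $C'$ large, then $\sum_{j\ge1}\{\theta(C/\tau)^D\}^{2j}\le\tau$. Therefore
$$|\{v_\theta>\tau x\}|\le\tau|\{v_1>x\}|\qquad(x\ge x_0).$$
Integrating over the levels,
$$\mathcal I(\theta g)\le\tau x_0+\tau\int_{x_0}^\infty|\{v_1>x\}|\frac{\tau\,dx}{1+\tau x}\le\tau x_0+\tau\,\mathcal I(g)\le\frac{\kappa r}{2n}.$$
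The upper bound in Lemma S4 and (S7) now give $\psi_n(e^{-CD}\Delta)\le\kappa r/2$. ∎

### S2.3 Proofs of Theorem 2 and the corollaries

If $\nu=\nu_1$, then $D\le r\le n/4$, and Theorem 2 follows from Proposition 1(i) and Theorem 1. If $\nu=\nu_2$, use Proposition 1(ii). The requirement on $r$ in Theorem 1 is then met because $x\log(2r)\le r/2+x\log(4x)$, which we apply with $x$ a constant multiple of $mb_{\max}$.

For Corollary 1, use $\lambda_{\max}(\Gamma_{R,k})\le1/\lambda_{\min}(\Gamma_k)$ and
$$\lambda_{\min}(\Gamma_k)\ge\sum_{s<k}\sigma_{\min}(A_*)^{2s}\gtrsim\min[k,\{1-\sigma_{\min}(A_*)\}_+^{-1}].$$

For Corollary 2, let $u$ be a unit vector. The matrix $uu^{\mathrm T}\hat\Delta$ is the least squares error for the $d$-dimensional space $\{uw^{\mathrm T}:w\in\mathbb R^d\}$. Apply Theorem 2 at level $5^{-d}\delta$ to each $u$ in a $1/2$-net of the sphere with at most $5^d$ points. This gives $\|\hat\Delta\Gamma_k^{1/2}\|_2^2\lesssim r/n$. ∎

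## S3. Proof of Theorem 3

### S3.1 Two auxiliary lemmas

Here $\eta$ also includes $\eta_n$. For fixed $\Delta$, let $E_\Delta$ be expectation under the normal law whose density relative to the law of $\eta$ is $\exp\{\psi(\Delta)/2-q(\Delta)/2\}$.

**Lemma S6.** *Suppose that $q$ has an almost surely positive definite matrix $G$ on an $m$-dimensional space. Given $\eta$, draw $\Delta\sim\mathcal N(0,G^{-1})$ in that space. If $F(\eta,\Delta)\ge0$ and $E_\Delta F^2\le1$ for every fixed $\Delta$, then $EF\le C^m$.*

*Proof.* A polynomial $f$ of degree $2m$ in a normal vector satisfies $\|f\|_{L^4}\le3^m\|f\|_{L^2}$ (Janson, 1997, Ch. 5). By Hölder's inequality, $\|f\|_{L^1}\le C^m\|f\|_{L^{1/2}}$. Apply this to $f=\det G$ after the Cauchy–Schwarz inequality:
$$EF=(2\pi)^{-m/2}\!\int e^{-\psi/2}E_\Delta\{F(\det G)^{1/2}\}\,d\Delta\le C^m(2\pi)^{-m/2}\!\int e^{-\psi/2}E_\Delta(\det G)^{1/2}\,d\Delta .$$
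The first equality with $F=1$ shows that the right side equals $C^m$. ∎

For $w\in\mathbb R^d$, let $N(w)$ and $q(w)$ refer to the single row $w^{\mathrm T}$.

**Lemma S7.** *Let Assumption 3 hold, let $g\sim\mathcal N(0,I_d)$, and put $s=d+EN(\Delta^{\mathrm T}g/\surd d)$. If $s\le n/C$, then $\psi(\Delta)\le Cds$.*

*Proof.* Put $\bar A=e^{-(c_0+1)/n}A_*$, $\bar h(z)=\Delta(I-z\bar A)^{-1}$ and $u=\log\det(I+\bar h^*\bar h)$. Let $\mathsf S$ be the $n\times n$ lower shift. For $|\zeta|=1$, let $\mathsf S_\zeta$ be the unitary matrix obtained by placing $\zeta$ in its upper right corner. The eigenvalues of $\mathsf S_\zeta$ are the $n$th roots of $\zeta$.

The matrices $(I-\mathsf S\otimes\bar A)^{-1}$ and $(I-\mathsf S_\zeta\otimes\bar A)^{-1}$ differ by rank at most $d$. By interlacing and (S7), for $w=\Delta^{\mathrm T}g/\surd d$ and $x(z)=\|g^{\mathrm T}\bar h(z)\|^2/d$,
$$\sum_{z^n=\zeta}\frac{x(z)}{1+x(z)}\le CN(w)+d .$$
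Average over $\zeta$ and $g$. By the Paley–Zygmund inequality, $E\{x/(1+x)\}\ge c\min(\|\bar h\|_F^2/d,1)$. Since $u\le\|\bar h\|_F^2$, we obtain
$$\int\min(u,d)\le Cds/n,\qquad|\{u>d\}|\le Cs/n\le1/2 .$$

On the circle,
$$e^u=\frac{\det\{(I-z\bar A)^*(I-z\bar A)+\Delta^{\mathrm T}\Delta\}}{|\det(I-z\bar A)|^2},$$
and the numerator is a trigonometric polynomial of degree at most $d$. Lemma S5 with $j=1$ and $\tau=1/2$ gives $|\{u>y+Cd\}|\le|\{u>y\}|/2$ for $y\ge d$. Hence $\int(u-d)_+\le Cd\,|\{u>d\}|$, and so $\int u\le Cds/n$. Now apply Lemma S4 and (S7). ∎

### S3.2 Proof of Theorem 3

Put $t=\log(2/\delta)$ and $r_0=d(d+t)$. Since $(X_1,\dots,X_n)$ has a density and $n\ge d$, the form $q$ is almost surely positive definite.

*Step 1: single rows.* Let $x_j\in[0,1)$ be the eigenvalues whose sum is $N(w)$. Then
$$E_we^{-q(w)/2}=\prod_j(1+x_j)^{-1/2}\le e^{-N(w)/4}.$$
Apply Lemma S6 on $\mathbb R^d$ with $F=\exp\{N(w)/8-q(w)/4\}$. On an event $\Omega$ of probability at least $1-\delta/2$, we have $E(F\mid\eta)\le e^{Cd+t}$.

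For any $w_0$, the law $\mathcal N(w_0,G^{-1})$ has relative entropy $q(w_0)/2$ with respect to $\mathcal N(0,G^{-1})$. Jensen's inequality therefore gives, on $\Omega$,
$$E\{N(w_0+w)\mid\eta\}/8-\{q(w_0)+d\}/4-q(w_0)/2\le Cd+t .$$
By (S1) and the symmetry of $w$, it follows that $N(w_0)\le C\{q(w_0)+d+t\}$ for all $w_0$.

*Step 2: matrices.* If $q(\Delta)\le r_0$, the mean of $q(\Delta^{\mathrm T}g/\surd d)$ over $g$ is at most $d+t$. Step 1 and Lemma S7 give $\psi(\Delta)\le C_1r_0$. By scaling and (S1), on $\Omega$,
$$\psi(\Delta)\le C_1\{r_0+q(\Delta)\}\qquad(\Delta\in\mathbb R^{d\times d}).\tag{S9}$$

*Step 3: the prediction error.* Since $Ee^{\ell-q/2}=1$, we have $E_\Delta e^{\ell(\Delta)}=e^{\psi(\Delta)/2}$. Apply Lemma S6 on $\mathbb R^{d\times d}$ with $F=\exp(\ell/2-\psi/4)$, and use (S9):
$$E\{1_\Omega\exp(\ell/2-C_1q/4)\}\le e^{Cr_0}.$$
Let $Q$ be the supremum of $\ell^2/q$ over $\mathbb R^{d\times d}$. Given $\eta$, the mean of the exponential is
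$$(1+C_1/2)^{-d^2/2}\exp\{Q/(8+4C_1)\}.$$
By Markov's inequality, $\Omega$ holds and $Q\le Cr_0$ with probability at least $1-\delta$.

On this event, (2.1) gives $q(\hat\Delta)\le Cr_0$ for every restriction. Then (S9) gives $\psi_{n'}(\hat\Delta)\le Cr_0$, and Lemma S1(ii) completes the proof. ∎

## S4. Proofs of Theorems 4 and 5

### S4.1 Proof of Theorem 4

Let $U$ be the $n\times m$ matrix formed by coordinates $2,\dots,m+1$ of $X_1,\dots,X_n$. Then $U=(I-\rho\mathsf S)^{-1}\mathcal E$, where $\mathcal E$ has independent standard normal entries. Estimation of the free entries is a normal linear regression with the exogenous design $U$. The least squares error does not depend on the parameter, so Corollary 1 at $A_*=\rho I_d$ proves the last assertion.

Take centred normal priors with variance tending to infinity, and apply Anderson's (1955) lemma to the posterior. For every $x>0$, the minimax probability of an error of at least $x$ is at least $\mathrm{pr}\{\|(U^{\mathrm T}U)^{-1/2}g\|\ge x\}$, where $g$ is an independent standard normal vector. Given $U$, the squared norm exceeds $c\,\mathrm{tr}(U^{\mathrm T}U)^{-1}$ with probability at least $0.9$.

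The matrix $I-\rho\mathsf S$ is a rank-one perturbation of a circulant with singular values $|1-\rho e^{2\pi\mathrm ij/n}|$. Its inverse has norm at most $\min\{n,(1-\rho)^{-1}\}$. So the $j$th singular value of the inverse is at most $C/(1-\rho+j/n)$.

Project the columns of $U$ off the first $\lfloor m/2\rfloor$ left singular vectors of this inverse, and call the result $U'$. Then
$$E\|U'\|_F^2\le Cmn/(1-\rho+m/n).$$
The maps $U$ and $U'$ agree on a subspace of dimension $\lceil m/2\rceil$. Hence the $\lceil m/2\rceil$ smallest eigenvalues of $U^{\mathrm T}U$ sum to at most $\|U'\|_F^2$. With probability at least $0.9$,
$$\mathrm{tr}(U^{\mathrm T}U)^{-1}\ge\frac{m^2}{4\|U'\|_F^2}\ge\frac{cm(1-\rho+m/n)}{n}.\qquad∎$$

### S4.2 An auxiliary lemma

**Lemma S8.** *Let $\hat\theta$ be the least squares coefficient of $e$ on $Z$, and put $Q=\|Z\hat\theta\|^2$. Let $P$ be an orthogonal projection with $(I-P)Z=(I-P)Y$. If $\|Pe\|^2\le Q/4$, then $Q\le2\|\hat\theta\|\,\|Y^{\mathrm T}(I-P)e\|$.*

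*Proof.* We have $Q=e^{\mathrm T}Z\hat\theta\le\|Pe\|Q^{1/2}+\|Y^{\mathrm T}(I-P)e\|\,\|\hat\theta\|$. ∎

### S4.3 Proof of Theorem 5(i)

For a small constant $\tau$, put
$$D=\lfloor d/4\rfloor,\quad K=D/30,\quad a=K/n,\quad\varrho=1-a,\quad p=\min\{\lfloor(m+2)/4\rfloor,\lfloor\tau K\rfloor\}.$$
If $C$ in the theorem is large, then $p\ge1$, $pK\asymp d\min(m,d)$, and $pa$ is as small as we wish. Define
$$\varphi(z)=\frac{(1-\varrho^2)^{1/2}}{1-\varrho z},\qquad\omega(z)=\frac{\varrho-z}{1-\varrho z}.$$
On the circle, $|\omega|=1$ and $|\omega'|=|\varphi|^2\le2/a$. The Laguerre functions $\varphi\omega^l$, $l\ge0$, form an orthonormal basis of the Hardy space $H^2$. We identify sequences with formal power series and restrict them to the times $0,\dots,n$.

Let $e^{(1)},e^{(2)}$ be independent standard normal white noises. Let $Z_0$ have the $4p-2\le m$ columns
$$z^2\varphi\,\omega^{l-p}e^{(i)}\qquad(l=0,\dots,2p-2;\ i=1,2).$$
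These filters are explosive for $l<p$.

*Step 1: realization with unit roots.* With $x=z/(1-z)$,
$$z\varphi\,\omega^{l-p}=(1-\varrho^2)^{1/2}\,xF_l(ax),\qquad F_l(y)=(\varrho-y)^{l-p}(1+y)^{p-l-1}.$$
On $|y|=1/4$ we have $|F_l|\le5^p$, so its Taylor coefficients satisfy $|F_{lj}|\le5^p4^j$. The first $n+1$ coefficients of $x^{j+1}$ are at most $n^j/j!$. Truncating $F_l$ to the terms $j<D$ therefore changes each of these filter coefficients by at most
$$(2a)^{1/2}5^p\sum_{j\ge D}(4K)^j/j!\le(2a)^{1/2}5^p2^{1-D}.$$

For $i=1,2$, introduce $D$ state coordinates with
$$H^{(i)}_{1,t+1}=H^{(i)}_{1,t}+e^{(i)}_t,\qquad H^{(i)}_{j+1,t+1}=H^{(i)}_{j+1,t}+MH^{(i)}_{j,t}+\text{noise}.$$
Each noise term is that coordinate's own innovation. As $M\to\infty$, $M^{-j}H^{(i)}_{j+1}\to x^{j+1}e^{(i)}$ in mean square. Add $4p-2$ output coordinates, whose values at time $t+1$ are
$$(1-\varrho^2)^{1/2}\sum_{j<D}F_{lj}a^jM^{-j}H^{(i)}_{j+1,t}+\text{noise}.$$
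Give all other coordinates zero rows. The resulting $A_*$ is triangular with diagonal entries in $\{0,1\}$.

Let the free parameters be the coefficients of the outputs in the equation for $H_1^{(1)}$. Then $\hat\theta$ is the coefficient of $e=e^{(1)}$ on the matrix $Z$ of outputs, and $\|\hat\beta-\beta_*\|=\|\hat\theta\|$. We have $Z=Z_0+Z_1+Z_2$, where $Z_2$ contains the outputs' own innovations and $E\|Z_1\|_F^2\le n$ for $d$ and $M$ large. Since $Z_1+Z_2$ is predictable,
$$E\|(Z_1+Z_2)^{\mathrm T}e\|^2=E\|Z_1+Z_2\|_F^2\le Cnp .$$

*Step 2: separating the explosive part.* Expansion in the Laguerre basis gives
$$e^{(i)}=\varphi\,u_i(\omega)+\omega^p\tilde e^{(i)}.$$
Here $u_i$ is a polynomial of degree less than $p$ with standard normal coefficients, $\tilde e^{(i)}$ is a standard normal white noise, and all of these are independent. The columns of $Z_0$ become
$$z^2\varphi^2\omega^{l-p}u_i(\omega)+z^2\varphi\,\omega^l\tilde e^{(i)}.\tag{S10}$$
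The first terms lie in a fixed space of dimension at most $3p$, with projection $P$. Let $Y$ be the matrix of the second terms. Then $E\|Y\theta\|^2\le n\|\theta\|^2$ for fixed $\theta$.

Let $\mu$ have entries $\mu_l=\langle\omega^p,z^2\varphi\,\omega^l\rangle_{H^2}$ for $i=1$, and zero entries for $i=2$. Clearly $\mu_l=0$ for $l\ge p$. For $j=p-l\ge1$, substitute $y=1/z$ to get $\varphi(z)\omega(z)^{-j}=-y\varphi(y)\omega(y)^{j-1}$. The coefficient of $y^2$ is
$$\mu_l=-(1-\varrho^2)^{1/2}\{\varrho^j-(j-1)(1-\varrho^2)\varrho^{j-2}\}.$$
Thus $-\mu_l\asymp a^{1/2}$ for $l<p$.

We claim that
$$E\|Y^{\mathrm T}e-(n+1)\mu\|^2\le C\tau nKp .\tag{S11}$$
An entry with $i=2$ has second moment at most $n$. For $i=1$, split $e$ as above. The part $\varphi\,u_1(\omega)$ contributes a second moment of at most $2p/a$. The other part is a quadratic form in $\tilde e^{(1)}$ with variance at most $2(n+1)$. Its mean is
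$$\sum_{t\le n}(n+1-t)(\omega^p)_t(z^2\varphi\,\omega^l)_t .$$
By the Cauchy–Schwarz inequality, this differs from $(n+1)\mu_l$ by at most $\|(\omega^p)'\|_{H^2}\le p(2/a)^{1/2}$. Since $a=K/n$ and $1\le p\le\tau K$, each of these contributions to the squared error is at most $C\tau nK$. This proves (S11).

*Step 3: a test vector.* Put $v(y)=1+y+\dots+y^{p-1}$. Let $\theta^\circ$ list the coefficients of $vu_2$ for $i=1$ and those of $-vu_1$ for $i=2$. The first terms in (S10) then cancel, so $Z_0\theta^\circ=Y\theta^\circ$.

The vector $\theta^\circ$ is independent of $Y$ and $Z_2$, and $E\|\theta^\circ\|^2=2p^2$. Moreover $\mu^{\mathrm T}\theta^\circ$ is centred normal with variance
$$\sum_{j<p}\Big(\sum_{l=j}^{p-1}\mu_l\Big)^2\asymp ap^3 .$$
By Markov's inequality, the following hold together with probability at least $1/2$, with constants free of $\tau$:
$$\|\theta^\circ\|\le Cp,\qquad\|Z\theta^\circ\|^2\le Cnp^2,\qquad(n+1)|\mu^{\mathrm T}\theta^\circ|\ge c(nKp^3)^{1/2},\qquad\|Pe\|^2\le Cp,$$
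$$\|\tilde Y^{\mathrm T}e-(n+1)\mu\|^2\le C\tau nKp,\qquad\|\tilde Y\|_F^2\le Cnp,$$
where $\tilde Y=Y+Z_1+Z_2$.

For $\tau$ small, $|e^{\mathrm T}Z\theta^\circ|\ge c(nKp^3)^{1/2}$. By (2.1), $q(\hat\Delta)\ge cKp$. For $d$ large this exceeds $4\|Pe\|^2$. Also
$$\|\tilde Y^{\mathrm T}(I-P)e\|\le\|\tilde Y^{\mathrm T}e\|+\|\tilde Y\|_F\|Pe\|\le C(nKp)^{1/2}.$$
Lemma S8 gives $\|\hat\theta\|^2\ge cKp/n$. ∎

### S4.4 Proof of Theorem 5(ii)

Order symbols refer to $m\to\infty$. Let $L=2\lfloor m/30\rfloor+1$ and $l=\lceil n/L\rceil$, so that $l\asymp\log^2m$ and $ml\asymp n$. Let $O$ be the principal $l$th root of the cyclic shift on $\mathbb R^L$. It is real orthogonal, and its eigenvalues have arguments in $[-\pi/l,\pi/l]$.

With $v$ the first coordinate vector, the vectors $u_j=(O^{\mathrm T})^{jl}v$, $0\le j<L$, are orthonormal. Put
$$K=\sum_{j=1}^{L-1}\frac1j\asymp\log m,\qquad w_0=K^{1/2},\qquad w_j=\frac1j\ \ (j\ge1),\qquad B=\sum_{j<L}w_jOu_ju_j^{\mathrm T}.$$
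Then $\|B\|_F^2=\|w\|^2\asymp K$.

Take $A_*=I_m\otimes O$. Let $\mathcal V$ consist of the matrices whose first block row is $(\theta_1B,\dots,\theta_mB)$ and whose other rows vanish. Let $\eta^{(i)}$ be the innovations of the $i$th block, extended to the times $0,\dots,n_*-1$, where $n_*=2Ll$. We regress $e=(\eta^{(1)}_t)_{t=1}^n$ on $T\eta^{(1)},\dots,T\eta^{(m)}$, where $T$ maps the innovations of one block to $(BX_t)_{t=1}^n$. For a matrix $T'$ of the same shape, write $\mathrm{tr}^\circ T'=E(e^{\mathrm T}T'\eta^{(1)})$.

*Step 1: splitting $T$.* Within one block put $y_t=v^{\mathrm T}X_t$. Then
$$u_j^{\mathrm T}X_t=y_{t+jl}-\sum_{s<jl}v^{\mathrm T}O^{jl-1-s}\eta_{t+s}.$$
Accordingly $T=\mathcal E\mathsf Y-T_2$. Here $\mathsf Y$ maps the innovations to $(y_t)_{t=1}^{n_*}$, and $\mathcal Ey=(\sum_jw_jOu_jy_{t+jl})_{t=1}^n$. Direct calculation gives
$$\|\mathcal E\|_2\le\|w\|,\qquad\|T_2\|_F^2=nlK,\qquad\mathrm{tr}^\circ T_2=nK .$$

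As in Lemma S7, $\mathsf Y$ differs by rank at most $L$ from a real matrix that is block diagonal in the Fourier basis, with blocks $h(z)=v^{\mathrm T}(I-zO)^{-1}$ for $z^{n_*}=-1$. These blocks exist because $O^{n_*}=I$. At most $4L+1$ of the frequencies have $|\arg z|\le2\pi/l$, and the others satisfy $\|h(z)\|\le C/|\arg z|$. Let $\mathsf Y_{\rm out}$ retain only the latter. Then $\|\mathsf Y_{\rm out}\|_F^2\le Cnl$. By the Cauchy–Schwarz inequality in $j$,
$$|\mathrm{tr}^\circ(\mathcal E\mathsf Y_{\rm out})|\le\frac{n\|w\|}{n_*}\sum_{|\arg z|>2\pi/l}\|h(z)\|\le CnK^{1/2}\log l=o(nK).$$
With $T_s=\mathcal E\mathsf Y_{\rm out}-T_2$, we obtain $T=T_s+T_r$, where
$$\mathrm{rank}\,T_r\le m/2,\qquad\|T_s\|_F^2\le CnlK,\qquad\mathrm{tr}^\circ T_s=-nK\{1+o(1)\}.$$
In particular $m^{1/2}\|T_s\|_F=o(nK)$.

*Step 2: a test vector.* Let $P_r$ project onto the row space of $T_r$, and condition on all the $P_r\eta^{(i)}$. The subspace $\{\theta:\sum_i\theta_iP_r\eta^{(i)}=0\}$ of $\mathbb R^m$ is uniformly distributed and has dimension at least $m/2$. Let $\theta^\circ$ be the projection of the first coordinate vector onto it. With probability tending to one, $\theta_1^\circ=\|\theta^\circ\|^2\in[1/4,1]$.

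For the design $Z=(T\eta^{(i)})_i$,
$$Z\theta^\circ=T_s(I-P_r)\sum_i\theta_i^\circ\eta^{(i)},$$
so $\|Z\theta^\circ\|=O_p(\|T_s\|_F)$. Split $e$ according to $\eta^{(1)}=P_r\eta^{(1)}+(I-P_r)\eta^{(1)}$. The first part contributes $O_p(m^{1/2}\|T_s\|_F)$ to $e^{\mathrm T}Z\theta^\circ$. The second has conditional mean $\theta_1^\circ\,\mathrm{tr}^\circ\{T_s(I-P_r)\}$ and conditional variance at most $2\|T_s\|_F^2$. Since $|\mathrm{tr}^\circ(T_sP_r)|\le m^{1/2}\|T_s\|_F$,
$$e^{\mathrm T}Z\theta^\circ=-\theta_1^\circ nK+o_p(nK).$$
By (2.1), $q(\hat\Delta)\ge cnK/l\ge cm\log m$ with probability at least $3/4$.

*Step 3: the parameter error.* Apply Lemma S8 with $Y=(T_s\eta^{(i)})_i$ and $P$ the projection onto the range of $T_r$. Then $\|Pe\|^2=O_p(m)$. The first entry of $Y^{\mathrm T}(I-P)e$ is $O_p(nK)$. By independence of the blocks, the other entries have total second moment at most $m\|T_s\|_F^2$. Hence, with probability at least $1/2$, the bound of Step 2 holds and $\|\hat\theta\|\ge cm/n$. Finally,
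$$\|\hat\beta-\beta_*\|=\|\hat\theta\|\,\|B\|_F\ge cm(\log m)^{1/2}/n .\qquad∎$$

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Advances in Neural Information Processing Systems* 24.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6, 170–176.

Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

de la Peña, V. H., Lai, T. L. and Shao, Q.-M. (2009). *Self-Normalized Processes*. Springer.

Flanders, H. (1962). On spaces of linear transformations with bounded rank. *J. London Math. Soc.* 37, 10–16.

Guo, S., Wang, Y. and Yao, Q. (2016). High-dimensional and banded vector autoregressions. *Biometrika* 103, 889–903.

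Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Jedra, Y. and Proutiere, A. (2020). Finite-time identification of stable linear systems: optimality of the least-squares estimator. arXiv:2003.07937.

Lütkepohl, H. (2005). *New Introduction to Multiple Time Series Analysis*. Springer.

Naeem, M. A. and Pajic, M. (2023). High dimensional geometry and limitations in system identification. arXiv:2305.12083.

Nazarov, F. L. (1994). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *St. Petersburg Math. J.* 5, 663–717.

Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* 29, 808–837.

Rotfel'd, S. Yu. (1969). The singular values of a sum of completely continuous operators. *Topics in Mathematical Physics* 3, 73–78.

Sarkar, T. and Rakhlin, A. (2019). Near optimal finite time identification of arbitrary linear dynamical systems. *Proc. Mach. Learn. Res.* 97, 5610–5618.

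Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *Proc. Mach. Learn. Res.* 75, 439–473.

Tu, S., Frostig, R. and Soltanolkotabi, M. (2024). Learning from many trajectories. *J. Mach. Learn. Res.* 25.

Tyagi, H. and Efimov, D. (2023). Learning linear dynamical systems under convex constraints. arXiv:2303.15121.

Wiener, N. and Masani, P. (1957). The prediction theory of multivariate stochastic processes, I. *Acta Math.* 98, 111–150.

Zheng, Y. and Cheng, G. (2021). Finite-time analysis of vector autoregressive models under linear restrictions. *Biometrika* 108, 469–489. Statement numbers refer to the arXiv version.

Zhou, Y. and Tu, S. (2026). CLT-optimal parameter error bounds for linear system identification. arXiv:2604.21270.

Zhu, X., Pan, R., Li, G., Liu, Y. and Wang, H. (2017). Network vector autoregression. *Ann. Statist.* 45, 1096–1123.
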